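\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hAut}{\mathrm{hAut}}
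\newcommand{\Map}{\mathrm{Map}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}

\title[Odd-dimensional discs in homology]{Diffeomorphisms of odd-dimensional discs in homology: all degrees and the optimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a manifold of dimension $2n+1\geq 9$ containing $g\geq 3$ disjoint copies of $S^n\times S^{n+1}\setminus \mathrm{int}(D^{2n+1})$. Ebert showed that the gluing map $B\Diff_\partial(D^{2n+1})\to B\Diff_\partial(M)$ is zero on reduced rational homology in degrees which are at most $(g-4)/2$ and lie in the concordance stable range.

We prove that it is zero in all degrees below $4\lfloor (g-1)/2\rfloor$, with no restriction depending on $n$. This bound is optimal for each $n\geq 4$ and each $g\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

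Let $M$ be a compact connected smooth $(2n+1)$-manifold, and let $\Diff_\partial(M)\subset\Diff(M)$ be the group of diffeomorphisms which fix a neighbourhood of the boundary. A disc in the interior of $M$ determines maps
\[
\mu_M^\partial: B\Diff_\partial(D^{2n+1})\to B\Diff_\partial(M),\qquad \mu_M: B\Diff_\partial(D^{2n+1})\to B\Diff(M).
\]
In low degrees, the rational homotopy groups of their source are $K_{*+1}(\bZ)\otimes\bQ$, by Farrell and Hsiang \cite{FH}. This holds up to the rational concordance stable range $\phi^\bQ(D^{2n})$, which equals $2n-4$ for $n\geq5$ \cite{KrRW}. Shortly above this range, classes of a different nature appear, such as the Pontrjagin classes of Weiss \cite{We2} and the graph classes of Watanabe \cite{Wa}.

Put $U_{g,1}:=\sharp^g(S^n\times S^{n+1})\setminus\mathrm{int}(D^{2n+1})$. Ebert \cite[Theorem 1.7]{Eb} proved that if $n\geq4$ and $M$ contains $U_{g,1}$, then $\mu_M$ and $\mu_M^\partial$ vanish on $\tilde H_k(-;\bQ)$ for
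\[
k\leq\min\Big(\phi^\bQ(D^{2n})+1,\ \frac{g-4}{2}\Big).
\]
We remove the first bound and replace the second by the best possible one.

\begin{thm}[Homological theorem]\label{thm:main}
Let $M$ be a compact connected manifold of dimension $2n+1\geq9$ into which $U_{g,1}$ embeds, $g\geq3$. Then $\mu_M^\partial$ and $\mu_M$ induce the zero map on $\tilde H_k(-;\bQ)$ for all
\[
k<4\Big\lfloor\frac{g-1}{2}\Big\rfloor.
\]
\end{thm}

\begin{thm}[Optimality]\label{thm:opt}
For all $n\geq4$ and $i\geq1$, there is $x_i\in\pi_{4i}(B\Diff_\partial(D^{2n+1}))\otimes\bQ$ whose image in $H_{4i}(B\Diff_\partial(U_{g,1});\bQ)$ is nonzero if and only if $g\leq 2i+2$. In particular, $\mu^\partial_{U_{g,1}}$ is nonzero in degree $4\lfloor (g-1)/2\rfloor$ for every $g\geq3$.
\end{thm}

The proofs do not require a computation of the homotopy groups of $B\Diff_\partial(D^{2n+1})$. The first step is the limiting case $g\to\infty$.

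\begin{thm}[Stable theorem]\label{thm:stable}
For $n\geq4$, the map
\[
\tilde H_*(B\Diff_\partial(D^{2n+1});\bQ)\to\colim_g H_*(B\Diff_\partial(U_{g,1});\bQ)
\]
is zero in all degrees.
\end{thm}

Ebert's doubling argument deals with the homotopy classes fixed by a reflection. For the other eigenspace, we need to know that stable homology is insensitive to certain changes of the boundary. Let $V_r:=\natural^r(S^n\times D^{n+1})$.

\begin{thm}[Handle theorem]\label{thm:handle}
Let $M$ be a compact connected $(2n+1)$-manifold with nonempty boundary, $n\geq2$. The inclusion $M\subset M\natural V_1$ induces an isomorphism
\[
\colim_g H_*(B\Diff_\partial(M\natural U_{g,1});\bZ)\cong\colim_g H_*(B\Diff_\partial(M\natural V_1\natural U_{g,1});\bZ).
\]
\end{thm}

To pass from $g=\infty$ to finite $g$, we show in \S\ref{sec:genus} that the coinvariants of the homology of the Torelli space of $U_{g,1}$ stabilize with slope $2$. This leaves at most one class in each degree $4i$. In \S\ref{sec:section} and \S\ref{sec:proof} we show that it is controlled by the unstable behaviour of the Borel classes of $\GL_g(\bZ)$.

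\begin{rem}
Several ideas are borrowed. Mapping a moduli space of $2n$-manifolds with Lagrangians to a delooping of the moduli space of $(2n+1)$-manifolds is the idea of Hebestreit and Perlmutter \cite{HP}. Their theorem excludes $n=7$ and stabilizes by more manifolds than $U_{1,1}$, and we use Theorem \ref{thm:handle} in its place. The cross effect trick in \S\ref{sec:handle} is modelled on Scorichenko's argument in stable $K$-theory, see \cite{Dj}. The use of embedding calculus to control representations follows Kupers and Randal-Williams \cite{KRW1}. The splitting in \S\ref{sec:section} is an analogue for self-embeddings of one of Berglund and Zeman \cite{BZ} for homotopy automorphisms. The stable cohomology of $B\Diff_\partial(U_{g,1})$ was computed in degrees $\leq n-3$ by Ebert and Reinhold \cite{ER}, using \cite{Eb}. We prove nothing about $\mu_M$ in dimensions $5$ and $7$.
\end{rem}

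\subsection*{Conventions}
Outside \S\ref{sec:handle}, $n\geq4$ and (co)homology is rational. We write $\pi^\bQ_*$ for rational homotopy groups, and
\[
A:=B\Diff_\partial(D^{2n+1}),\qquad X_g:=B\Diff_\partial(U_{g,1}).
\]
The space $A$ is a connected $E_{2n+1}$-algebra with finite fundamental group and finitely generated homotopy groups \cite{Ku}. Hence $H_*(A)$ is generated as an algebra by $\pi_k^\bQ(A)$, $k\geq2$. As $A$ acts on $X_g$, the kernel of $H_*(A)\to H_*(X_g)$ is an ideal. Moreover, $\mu_M$ and $\mu_M^\partial$ factor through $X_g$, up to a reflection of the disc. For Theorems \ref{thm:main} and \ref{thm:stable}, it therefore suffices to show that the maps $\pi_k^\bQ(A)\to H_k(X_g)$ vanish in the stated ranges.

\section{Proof of the handle theorem}\label{sec:handle}

In this section homology is integral, and $\cB(M):=B\Diff_\partial(M)$. A codimension zero embedding $M\to M'$ induces a map $\cB(M)\to\cB(M')$. Its homotopy class is unchanged if we isotope the embedding or compose it with an element of $\Diff_\partial(M')$.

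Let $e_i$ be the self-embedding of $M\natural V_N$ which is the standard composite $V_1\to D^{2n+1}\to V_1$ on the $i$th summand $V_1$ and the identity on the others.

\begin{lem}\label{lem:cross}
If $N\geq3k+3$, then $\prod_{i=1}^N(1-(e_i)_*)=0$ on $H_k(\cB(M\natural V_N))$.
\end{lem}

\begin{proof}
Choose $N$ disjoint half-balls at $\partial M$. In the $i$th one, choose a standard thickened disc $Q_i\cong D^n\times D^{n+1}$ meeting $\partial M$ in $S^{n-1}\times D^{n+1}$. For $T\subset S:=\{1,\dots,N\}$, removing the $Q_i$ with $i\in T$ gives a manifold $M_T\cong M\natural V_{|T|}$. The inclusions make $T\mapsto\cB(M_T)$ a contravariant cube. Shrinking away the $i$th half-ball gives sections of the maps in the $i$th direction. Up to isotopy, they commute with all other maps and sections, and $e_i$ is the associated idempotent.

The $Q_i$ lie in a collar, so by isotopy extension the homotopy fibre of $\cB(M_T)\to\cB(M)$ is the component of the inclusion in $\Emb_\partial(\coprod_{i\in T}Q_i,M)$. Let $t=|T|\geq2$. By the multiple disjunction theorem \cite{GK}, the cube of these embedding spaces, indexed by the subsets of $T$, is $(t-2)(n-1)$-cartesian. The components of the inclusions form a split cube of connected spaces, whose total fibre is connected and has the same higher homotopy groups. Thus the face of our cube indexed by the subsets of $T$ is $\max(1,t-2)$-cartesian. This also holds for $t=1$.

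Since $\max(1,t-2)\geq t/3$, the dual Blakers--Massey theorem \cite[Theorem 2.6]{Go} shows that the whole cube is $(N-1+\lceil N/3\rceil)$-cocartesian. Because of the splittings, the homology of its total cofibre in degree $k+N$ is
\[
\bigcap_{i\in S}\ker\big(H_k(\cB(M_S))\to H_k(\cB(M_{S\setminus i}))\big).
\]
This group is therefore zero, and it contains the image of the operator in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
The embedding $V_1\to D^{2n+1}$ gives a left inverse, so only surjectivity is at issue. We may absorb $U_{g,1}$ into $M$. It is then enough to show that, for $z\in H_k(\cB(M\natural V_1))$ and $N=3k+3$, the image of $z$ in $H_k(\cB(M\natural V_1\natural U_{N+1,1}))$ comes from $H_k(\cB(M\natural U_{N+1,1}))$.

Let $\Delta:V_1\to V_1\natural V_N$ be the band sum of the standard inclusion with the $N$ standard framed cores of $V_N$. Let $c:V_N\to U_{N,1}$ be the standard inclusion. For $T\subset S$, put
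\[
\psi_T:=(\mathrm{id}\natural c)\circ\prod_{i\notin T}e_i\circ\Delta:\ V_1\to V_1\natural U_{N,1}.
\]
Lemma \ref{lem:cross}, applied to $M\natural V_1$, gives $\sum_T(-1)^{|T|}(\mathrm{id}_M\natural\psi_T)_*z=0$. The embedding $\psi_\emptyset$ is isotopic to the standard one. So it suffices to treat the terms with $T\neq\emptyset$.

Pick $i\in T$. The core of $\psi_T$ meets the sphere $S^{n+1}$ of the $i$th summand of $U_{N,1}$ transversally in one point. Both spheres have trivial normal bundle, so $\psi_T$ extends to an embedding $\bar\psi_T:U_{1,1}\to V_1\natural U_{N,1}$. Now add one more summand $U_{1,1}$. It is disjoint from $\bar\psi_T$, and there is a diffeomorphism, fixing $M$ and the boundary, which exchanges these two copies of $U_{1,1}$. Hence $\mathrm{id}_M\natural\psi_T$ now induces the same map as an embedding with image in $M\natural U_{N+1,1}$.
\end{proof}

\section{Proof of the stable theorem}\label{sec:stable}

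Fix $k\geq2$, and let $\rho$ be the involution of $\pi_k^\bQ(A)$ given by conjugation with a reflection. Let $D\subset\partial V_r$ be a $2n$-disc and $W_{r,1}:=\partial V_r\setminus\mathrm{int}(D)$.

Ebert \cite[\S3]{Eb} shows that $B\Diff_D(V_0)\to B\Diff_D(V_g)$ is zero on $\tilde H_k$ for large $g$. Doubling gives a map $B\Diff_D(V_g)\to X_g$, which takes the image of $x\in\pi_k^\bQ(A)$ to that of $x+\rho x$. So $x+\rho x$ vanishes in $H_k(X_g)$ for large $g$. It remains to treat classes with $\rho x=-x$.

We use the following form of Borel's theorems \cite{Bo1,Bo2}. Let $G_r$ be the automorphism group of the intersection form of $W_{r,1}$, and let $\Gamma$ have finite index in $G_r$ or in $\GL_r(\bZ)$. Let $V$ be a subquotient of a tensor product of at most $a$ copies of the defining representation and its dual. If $r$ is large compared to $a$ and $p$, then
\begin{equation}\label{eq:borel}
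H^p(\Gamma;V)=H^p(\Gamma)\otimes V^\Gamma,
\end{equation}
and $V^\Gamma$ is the space of invariants of the ambient algebraic group. In this range, $H^*(\Gamma)$ is the exterior algebra on the Borel classes $b_j$ of degree $4j+1$, $j\geq1$, in the linear case. For $G_r$, it is a polynomial algebra on classes $\sigma_j$ of degree $4j-2n>0$.

\subsection*{A pair of moduli spaces}
Frame $V_r$ by the standard embedding into $\bR^{2n+1}$. We consider three connected covering spaces.
\begin{itemize}
\item $E_r\to B\Diff_D(V_r)$ belongs to the mapping classes whose derivative $V_r\to SO(2n+1)$ is nullhomotopic.
\item $B'_r\to B\Diff_\partial(W_{r,1})$ belongs to the mapping classes whose stable derivative is nullhomotopic on the $n$-skeleton.
\item $B_r\to B'_r$ belongs to the image of $\pi_1(E_r)$ under restriction to the boundary.
\end{itemize}
We regard $E_r\to B_r$ as a pair. The homotopy fibre of $E_0\to B_0$ is $A$, so we obtain
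\begin{equation}\label{eq:relative}
\pi_k^\bQ(A)=\pi_{k+1}^\bQ(B_0,E_0)\to H_{k+1}(B_r,E_r).
\end{equation}
From now on $r$ is large compared to $k$, and statements about cohomology refer to degrees $\leq k+2$.

The spaces $E_r$ and $B'_r$ are components of the moduli spaces of manifolds with tangential structure $BO(2n+1)\langle n+1\rangle$, the $(n+1)$-connected cover. Let $\Pi:=\bQ[p_j\mid n+1<4j\leq4n]$. Then $H^*(BO(2n+1)\langle n+1\rangle)=\Pi$ and $H^*(BO(2n)\langle n+1\rangle)=\Pi\oplus e\Pi$.

By Botvinnik and Perlmutter \cite[Theorem A*, Corollary B*]{BP}, $H^*(E_r)$ is the polynomial algebra on the transfers $\trf^*c$ of the monomials $c\in\Pi$ of positive degree (for the identification with the transfer, see \cite[\S3]{Eb}). By Galatius and Randal-Williams \cite{GRW1,GRW2}, $H^*(B'_r)$ is the polynomial algebra on the classes $\kappa_c$ of the monomials $c\in\Pi\oplus e\Pi$ of degree $>2n$.

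We also need the fundamental groups. By \cite{Kre} and \cite[\S2]{Kra}, the mapping class groups of $W_{r,1}$ and $V_r$ map onto finite index subgroups of $G_r$ and of the stabilizer $P_r\subset G_r$ of the Lagrangian $\ker(H_n(W_{r,1};\bZ)\to H_n(V_r;\bZ))$. Up to finite groups, the derivative identifies the two kernels with $H^n(-;\pi_nSO)$. Therefore $\pi_1(B'_r)\to G_r$ and $\pi_1(B_r)\to P_r$ have finite kernels and images of finite index. The action on $H_n(V_r;\bZ)$ gives Borel classes $b_j\in H^*(B_r)$.

\begin{lem}\label{lem:gen}
The algebra $H^*(B_r)$ is generated by the classes $\kappa_c$ and $b_j$.
\end{lem}

\begin{proof}
Let $\tilde B$ be the common universal cover of $B_r$ and $B'_r$. By \cite{KRW1}, $H^q(\tilde B)$ has a finite filtration whose quotients are algebraic representations of $G_r$. The proof exhibits them as subquotients of tensor powers of $H_n(W_{r,1})$, with exponents bounded in terms of $q$; compare the proof of Proposition \ref{prop:adm} below. Thus $\pi_1(B'_r)$ acts on $H^q(\tilde B)$ through its image in $G_r$, and \eqref{eq:borel} applies. Let $F^*\subset H^*(\tilde B)$ be the invariants. The spectral sequence of $\tilde B\to B'_r$ has $E_2=\bQ[\sigma_j]\otimes F^*$.

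We show that it collapses, following \cite{ERW,KRW2}. By the family signature theorem, $\sigma_j$ pulls back to a nonzero multiple of $\kappa_{L_j}$. Every $j>n/2$ is a sum of integers in $(\frac{n+1}4,n]$, and all coefficients of $L_j$ are nonzero \cite{BB}. Hence $L_j\neq0$ in $\Pi$, and $H^*(B'_r)$ is a free $\bQ[\sigma_j]$-module. Suppose that $F^{<q}$ consists of permanent cycles. Lifts of a basis of $F^{<q}$ are linearly independent modulo the $\sigma_j$, so they are linearly independent over $\bQ[\sigma_j]$. A nonzero differential on $F^q$ would give a relation among them. By induction, $H^*(B'_r)\to F^*$ is onto.

The group $P_r$ is an extension of $\GL_r(\bZ)$ by a lattice in an abelian nilradical $\mathfrak u$. Let $V$ be irreducible of highest weight $\lambda$. By Kostant's theorem \cite{Ko}, the $\mathfrak{gl}_r$-module $H^p(\mathfrak u;V)$ is a sum of irreducibles with highest weights $w\cdot\lambda$, for certain Weyl group elements $w$ of length $p$. The trivial module therefore occurs only if $\lambda=0$ and $p=0$. All these modules lie in tensor products of bounded length, so \eqref{eq:borel} applies to them. Hence the spectral sequence of $\tilde B\to B_r$ has $E_2=\Lambda[b_j]\otimes F^*$. Since $F^*$ is generated by restrictions of the $\kappa_c$, the lemma follows.
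\end{proof}

\begin{lem}\label{lem:relative}
If $\rho x=-x$, then $x$ lies in the kernel of \eqref{eq:relative}.
\end{lem}

\begin{proof}
Let $c\in\Pi$ have positive degree. On $E_r$, the $W_{r,1}$-bundle, closed up by $D$, is a fibrewise boundary. By Stokes' theorem, $\kappa_c$ restricts to $0$ and $\kappa_{ec}$ restricts to $2\trf^*c$. The $b_j$ restrict to $0$, as they have odd degree. By Lemma \ref{lem:gen}, $H^*(B_r)\to H^*(E_r)$ is onto, and its kernel $H^*(B_r,E_r)$ is the ideal generated by the $b_j$ and the $\kappa_c$ with $c\in\Pi$. A product with an absolute class of positive degree vanishes on a map from $(D^{k+1},S^k)$. So it is enough to evaluate these generators on $x$. Note that their lifts to relative cohomology are unique.

The lift of $\kappa_c$ assigns to a relative cycle $(Z,\partial Z)$ a characteristic number of a closed manifold: glue the $\partial V_r$-bundle over $Z$ to the $V_r$-bundle over $\partial Z$, and evaluate $c$ on the stable vertical tangent bundle. This is invariant under stabilization of $r$. For $x$, we may thus take $r=0$, and the closed manifold is the union of $D^{k+1}\times S^{2n}$ and a disc bundle over $S^k$. It is a homotopy sphere, and the stable vertical tangent bundle is its stable tangent bundle. So the number is zero.

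Finally, place $V_r\subset\bR^{2n+1}$ so that it and $D$ are invariant under a linear reflection which fixes the cores $S^n$. Conjugation by this reflection acts on $(B_r,E_r)$, compatibly with $\rho$. It fixes $b_j$, since it acts trivially on $H_n(V_r)$. Therefore $\langle b_j,x\rangle=\langle b_j,\rho x\rangle=-\langle b_j,x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
View $U_{g,1}$ as a cobordism from $D$ to $D$, and $V_r$ as one from $D$ to $W_{r,1}$, both trivial on the boundary. In the usual models by embedded cobordisms, $\cM:=\coprod_gX_g$ is a topological monoid. It acts by precomposition on $\coprod_gB\Diff_D(V_r\natural U_{g,1})$, over $B\Diff_\partial(W_{r,1})$. Pull this space back to $B_r$, and let $\cH_r$ be the union of the components of the standard points. Every element of $\pi_1(B_r)$ extends over $V_r$, so the fibre of $\cH_r\to B_r$ is
\[
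\cF=\coprod_gB\Diff_\partial(V_r\natural U_{g,1}).
\]

By Theorem \ref{thm:handle}, the $\cM$-map $\cM\to\cF$ becomes a homology isomorphism after inverting the class of $U_{1,1}$ in the graded commutative ring $H_*(\cM)$. This class acts as $1$ on $\bQ$, so $\mathrm{Tor}^{H_*(\cM)}(H_*(\cF),\bQ)=\bQ$. By the bar spectral sequence, $\cF\hq\cM$ is acyclic. Hence $\cH_r\hq\cM\to B_r$ is a homology isomorphism. The map $E_r\to B_r$ lifts to $\cH_r$, and $\cH_r\to\cH_r\hq\cM\to B\cM$ is constant. We obtain a homomorphism
\begin{equation}\label{eq:deloop}
H_{k+1}(B_r,E_r)\cong H_{k+1}(\cH_r\hq\cM,E_r)\to\tilde H_{k+1}(B\cM),
\end{equation}
compatible with the stabilization from $r=0$.

For $r=0$, we have $E_0\hq A\simeq B_0$, and $(E_0\hq A,E_0)\to(BA,*)$ is an isomorphism on relative homotopy groups. So the composite of \eqref{eq:relative} and \eqref{eq:deloop} is, up to sign,
\[
\pi_k^\bQ(A)=\pi^\bQ_{k+1}(BA)\to\pi^\bQ_{k+1}(B\cM)\to H_{k+1}(B\cM).
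\]
The last map is injective, because $\cM$ is an $E_2$-algebra and so $B\cM$ is a connected H-space. By Lemma \ref{lem:relative}, a class with $\rho x=-x$ vanishes in $\pi_k^\bQ(\Omega B\cM)$. It then vanishes in $H_k(\Omega_0B\cM)$, which is $\colim_gH_k(X_g)$ by the group completion theorem.
\end{proof}

\section{Lowering the genus}\label{sec:genus}

Write $U=U_{g,1}$, $\Gamma_g=\pi_1(X_g)$ and $H=H_n(U)$, so that $H_{n+1}(U)=H^\vee$. The \emph{Torelli space} $T_g$ is the homotopy fibre of the map $X_g\to B\GL_g(\bZ)$ given by the action on $H_n(U;\bZ)$. The map $A\to X_g$ lifts to $T_g$. Our goal is the following.

\begin{prop}\label{prop:genus}
For $3\leq g\leq G$ and $k\leq2g-2$, stabilization induces an isomorphism $H_k(T_g)_{\GL_g(\bZ)}\cong H_k(T_G)_{\GL_G(\bZ)}$.
\end{prop}

\subsection*{Surgery theory}
We recall two facts from \cite{BM}, see also \cite{ER}. First, $\pi_{*+1}^\bQ(U)$ is the free graded Lie algebra $\mathbb L$ on the desuspension of $\tilde H_*(U)$. In the long exact sequence of
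\[
\Map_\partial(U,U)\to\Map_*(U,U)\to\Map_*(\partial U,U),
\]
the second map is given rationally, in positive degrees, by the bracket $\tilde H_*(U)\otimes\mathbb L\to\mathbb L$, and it is onto. Second, the normal invariant gives
\begin{equation}\label{eq:surgery}
\pi_j^\bQ(\hAut_\partial(U)/\bDiff_\partial(U))\cong\bigoplus_p\tilde H^p(U)\otimes\pi^\bQ_{p+j-1}(SO),\qquad j\geq1,
\end{equation}
and under the map to $\pi_{j-1}^\bQ(\bDiff_\partial(U))$ it corresponds to the stable derivative.

Frame $U$ as a boundary connected sum of $g$ copies of one framed $U_{1,1}$. The derivative defines a crossed homomorphism
\[
\chi:\Gamma_g\to\ft:=\bigoplus_{p=n,n+1}H^p(U)\otimes\pi_p^\bQ(SO).
\]
The map $\Gamma_g\to\GL_g(\bZ)$ is onto, as one sees by doubling handle slides of $V_g$. Let $I_g$ be its kernel. By the first fact, only finitely many elements of $\pi_0\hAut_\partial(U)$ act trivially on homology. Together with \eqref{eq:surgery} and Cerf's theorem, this gives:
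\begin{equation}\label{eq:torelli}
\chi|_{I_g}\text{ has finite kernel, and its image is a full lattice in }\ft.
\end{equation}

It follows that $\Lambda_g:=\chi^{-1}(0)$ maps to $\GL_g(\bZ)$ with finite kernel and image of finite index. It contains the exchange of two summands, which has determinant $-1$. So its image is Zariski dense in $\bG_g:=\{\alpha\in\GL_g\mid\det(\alpha)^2=1\}$. For $g\geq3$, all finite-dimensional rational representations of $\Lambda_g$ and of $\GL_g(\bZ)$ are semisimple \cite[\S16]{BMS}.

\subsection*{Admissible systems}
A \emph{system} is a sequence $M=(M_g)_{g\geq3}$ of finite-dimensional rational $\Gamma_g$-representations, with equivariant maps $M_g\to M_{g+1}$. An example is $H^{a,b}:=H^{\otimes a}\otimes(H^\vee)^{\otimes b}$, with the maps induced by $U_{g,1}\subset U_{g+1,1}$.

Let $\cA_w$ be the smallest class of systems which contains the $H^{a,b}$ with $a+b\leq w$ and is closed under extensions and under kernels and cokernels of maps between its members. Tensor products are exact, so $\cA_v\otimes\cA_w\subset\cA_{v+w}$.

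The class of \emph{admissible} graded systems is the smallest one which contains, for all $j\geq0$, the members of $\cA_j$ placed in degree $j$, and which is closed under degreewise finite sums, retracts, extensions, and taking homology with respect to a differential of degree $-1$. By the K\"unneth theorem, it is closed under tensor products, and hence under graded symmetric powers. The part of an admissible system in a given set of degrees is a retract, hence admissible. The abutment of a degreewise finite spectral sequence with an admissible page is admissible. If $M$ is admissible, then $I_g$ acts unipotently on it, and the composition factors in degree $j$ occur in the $H^{a,b}$ with $a+b\leq j$.

\begin{lem}\label{lem:adm}
If $M$ is admissible and $3\leq g\leq G$, then $(M_g)_{\Lambda_g}\to(M_G)_{\Lambda_G}$ is bijective in degrees $\leq2g-2$ and surjective in degree $2g-1$.
\end{lem}

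\begin{proof}
Let $a+b\leq2g-1$. By classical invariant theory, the coinvariants of $H^{a,b}$ vanish unless $a=b$. If $a=b$, the $a!$ complete contractions form a basis of their dual. The same holds for $G$, and contractions commute with stabilization. So the map is bijective for $H^{a,b}$. As coinvariants are exact, it is bijective for all members of $\cA_{2g-1}$. Finally, the property of being bijective below degree $2g-1$ and surjective in that degree is preserved by sums, retracts, extensions and passage to homology.
\end{proof}

\subsection*{Embedding calculus}
Divide $\partial U$ into hemispheres $\partial_0U$ and $\partial_1U$. Let $\Emb_g$ be the monoid of self-embeddings of $U$ which fix $\partial_0U$ and are homology isomorphisms. By the $h$-cobordism theorem, they are isotopic to diffeomorphisms. With $Y_g:=B\Emb_g$, there is the delooped Weiss fibre sequence \cite[\S4]{Ku}
\begin{equation}\label{eq:weiss}
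A\to X_g\to Y_g\to BA,
\end{equation}
which is compatible with stabilization.

Let $\cD$ be the $\infty$-category of the manifolds $O_m=(\bR^{2n}\times[0,1))\sqcup\coprod^m\bR^{2n+1}$ and orientation-preserving embeddings fixing the boundary. Let $\mathcal P_g$ be the presheaf on $\cD$ of such embeddings into $U\setminus\partial_1U$. Thus $\mathcal P_g(O_m)\simeq\mathrm{Conf}_m(U)\times SO(2n+1)^m$. The handles of $U$ relative to $\partial_0U$ have codimension at least $3$, so $\Emb_g$ is a union of components of the monoid $\Map(\mathcal P_g,\mathcal P_g)$ \cite{GW,GK,BdBW}.

We recall the Taylor tower, see \cite[\S\S8--10]{We1}, \cite{BdBW} and \cite{KK2}. For a presheaf $Q$ with $Q(O_0)\simeq*$, the space $\Map(\mathcal P_g,Q)$ is the limit of a tower $\mathsf T_m(Q)$, natural in $Q$, with $\mathsf T_1(Q)\simeq\Map_*(U,Q(O_1))$. Let $\nabla_m\subset U^m$ consist of the tuples with two equal entries or an entry in $\partial_0U$. The lifts to $\mathsf T_m(Q)$ of a point of $\mathsf T_{m-1}(Q)$ are the $\Sigma_m$-equivariant sections, prescribed near $\nabla_m$, of a fibration over $U^m\setminus\nabla_m$. Its fibre $F_m(Q)$ is the total fibre of the $m$-cube of values of $Q$ obtained by forgetting discs of $O_m$.

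For $Q=\mathcal P_g$, the space $F_1$ is the oriented frame bundle of $U$. For $m\geq2$, $F_m$ is the total fibre of the $(m-1)$-cube $S\mapsto U\vee\bigvee_SS^{2n}$, which is $(m-1)(2n-1)$-connected.

Refine the tower by the fibrewise Postnikov towers of the $F_m$. The result is a tower of principal fibrations, with stages indexed by pairs $(m,q)$. The fibre at stage $(m,q)$ has $j$th homotopy group
\begin{equation}\label{eq:layers}
H^{q-j}_{\Sigma_m}(U^m,\nabla_m;\pi_qF_m),
\end{equation}
and the obstruction to lifting a point lies in the same group with $j=-1$. We use the homotopy spectral sequence of this tower in total degrees $j\geq0$, with no differentials leaving degree $0$. Since the fibrations are principal, it consists of abelian groups and homomorphisms. It converges to $\pi_j(\Emb_g)$ for $j\geq1$.

The group $\Gamma_g$ acts on this spectral sequence by conjugation. Stabilization extends sections by the base section. On \eqref{eq:layers}, it is therefore induced by the collapse $U_{g+1,1}\to U_{g,1}/\partial_0U_{g,1}$ and by the inclusion on $F_m$.

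\begin{prop}\label{prop:adm}
The graded system $H_*(T_g)$ is admissible.
\end{prop}

\begin{proof}
\emph{Step 1: $\pi^\bQ_{\geq5}(Y_g)$ is admissible.} Resolving the diagonals of $U^m$ by partitions gives a spectral sequence converging to $H^*(U^m,\nabla_m)$. Its terms are sums of copies of $H^*(U,\partial_0U)^{\otimes l}$, $l\leq m$, shifted up by $m-l$. Poincar\'e duality identifies $H^*(U,\partial_0U)$ with $H\oplus H^\vee$ as a system. So $H^p(U^m,\nabla_m)\in\cA_m$. The same resolution shows that the pair has no cohomology above degree $m(n+1)$, for any coefficients.

By the Hilton--Milnor theorem, $\pi^\bQ_q(F_m)$ is spanned by Lie words in $\tilde H_*(U)$ and $m-1$ classes of degree $2n$, each of which has to occur. For $m=1$ there is in addition a trivial part $\pi_q^\bQ(SO(2n+1))$. Filtering by word length, we see that $\pi^\bQ_q(F_m)\in\cA_s$, where $s$ is maximal subject to $q\geq(m-1)(2n-1)+1+s(n-1)$.

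Taking $\Sigma_m$-invariants is a retraction, so the rationalization of \eqref{eq:layers} lies in $\cA_w$ with $w=m+s$. If it is nonzero, it contributes to $\pi_l(Y_g)$ for $l=j+1$, where
\[
l\geq(m-1)(2n-1)+2+s(n-1)-m(n+1)\geq(w-2)(n-2)-1.
\]
As $n\geq4$, we have $w\leq(l+5)/2$. This implies $w\leq l$ whenever $l\geq4$. Hence the part of the first page with $l\geq4$ is admissible. Truncate the spectral sequence there, discarding the differentials which leave $l=4$. This does not alter the abutment for $l\geq5$, which is therefore admissible.

\emph{Step 2: $\pi^\bQ_{\geq2}(Y_g)$ is admissible.} Since $U$ is $(n-1)$-connected, Morlet's lemma of disjunction \cite[Corollary 3.2]{BLR} says that the map
\[
\bDiff_\partial(D^{2n+1})/\Diff_\partial(D^{2n+1})\to\bDiff_\partial(U)/\Diff_\partial(U)
\]
is $(2n-4)$-connected. The homotopy groups of $B\bDiff_\partial(D^{2n+1})$ are finite. So \eqref{eq:weiss} gives $\pi_l^\bQ(Y_g)\cong\pi_l^\bQ(B\bDiff_\partial(U))$ for $2\leq l\leq2n-4$, in particular for $l=2,3,4$.

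For $l\geq2$, the group $\pi_l^\bQ(B\hAut_\partial(U))$ is the kernel of
\[
\pi^\bQ_{l-1}(\Map_*(U,U))\to\pi^\bQ_{l-1+2n}(U).
\]
Words with $w$ letters contribute to either side only if $l\geq(w-2)(n-1)$, which implies $w\leq l$. So this kernel lies in $\cA_l$. The groups \eqref{eq:surgery} lie in $\cA_1$. The long exact sequence now shows that $\pi^\bQ_{\geq2}(B\bDiff_\partial(U))$ is admissible.

\emph{Step 3: homology.} The Serre spectral sequences of the Postnikov tower show that the homology of the universal cover $\tilde Y_g$ is admissible. Let $T'_g$ be the homotopy fibre of $Y_g\to B\GL_g(\bZ)$. Its fundamental group is the quotient of $I_g$ by a finite group, and it acts unipotently on $H_*(\tilde Y_g)$. By \eqref{eq:torelli}, the group homology with these coefficients is computed by the Koszul complex $\Lambda^*\ft\otimes H_*(\tilde Y_g)$. This is admissible, since $\ft\in\cA_1$. Hence so is $H_*(T'_g)$. Finally, apply the Serre spectral sequence of the principal fibration $A\to T_g\to T'_g$, in which $H_*(A)$ is a constant system.
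\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus}]
The action on $H_k(T_g)$ factors through $\GL_g(\bZ)$. By Proposition \ref{prop:adm} and semisimplicity, it is an algebraic representation of $\bG_g$. So the coinvariants of $\Lambda_g$ and of $\GL_g(\bZ)$ agree, and Lemma \ref{lem:adm} applies.
\end{proof}

\section{A rational section}\label{sec:section}

\begin{prop}\label{prop:section}
For $g\geq3$, the map $Y_g\to B\GL_g(\bZ)$ factors as $Y_g\to\hat Y_g\to B\GL_g(\bZ)$, where the first map is a rational homology isomorphism and the second has a section $s_g$. For $g\leq G$, there are stabilization maps $\hat Y_g\to\hat Y_G$ which commute up to homotopy with all of these maps.
\end{prop}

We obtain $s_g$ as a Levi splitting of an algebraic version of $\Emb_g$. Let $R$ range over the finitely generated commutative $\bQ$-algebras. For a space $Z$, let $Z_R$ be the space of $E_\infty$-$R$-algebra maps $C^*(Z;R)\to R$. If $Z$ is nilpotent of finite type with finite fundamental group, then its minimal model shows that $\pi_*(Z_R)=\pi_*(Z)\otimes R$; see \cite{To}. This applies to the values of $\mathcal P_g$. By adjunction,
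\[
\cE_g(R):=\Map(\mathcal P_g,(\mathcal P_g)_R)
\]
is the opposite of the endomorphism monoid of the $\cD$-diagram of algebras $C^*(\mathcal P_g;\bQ)\otimes R$. So $\cE_g$ is a functor to monoids, and there is a monoid map $\Emb_g\to\cE_g(\bQ)$.

The same holds for the first Taylor stage. As $U$ is a wedge of spheres, $\pi_0\mathsf T_1((\mathcal P_g)_R)$ is the set of $R$-points of the affine space $\End(H)\times\End(H^\vee)\times\ft$. Its multiplication is natural in $R$, hence regular. By \eqref{eq:torelli}, the Zariski closure of the image of $\Gamma_g$ is the group $\bL_g=\ft\rtimes\bG_g$. Let $\cG_g(R)\subset\cE_g(R)$ be the union of the components lying over $\bL_g(R)$.

\begin{lem}\label{lem:alg}
We have $\pi_0\cG_g(R)=\bL_g(R)$, and $\pi_j\cG_g(R)=\pi_j(\Emb_g)\otimes R$ for $j\geq1$. The conjugation action makes $\pi_j^\bQ(\Emb_g)$ an algebraic representation of $\bL_g$.
\end{lem}

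\begin{proof}
The cubes defining $F_m$ split on homotopy groups. So the first page of the spectral sequence for $(\mathcal P_g)_R$ is that for $\mathcal P_g$, tensored with $R$. A natural additive map $V\otimes R\to V'\otimes R$, for finite-dimensional $V$ and $V'$, is an additive polynomial map, hence linear. By induction, the whole spectral sequence is obtained by tensoring with $R$. An extension of two functors of the form $V\otimes R$ has a set-theoretic section by the Yoneda lemma. If it is commutative, it is thus a commutative unipotent group, and so again of that form. This gives the formula for $\pi_j$. The action is natural in $R$ and additive, hence algebraic.

Now consider the obstruction groups \eqref{eq:layers} with $j=-1$ and $m\geq2$. They vanish unless $(m-1)(2n-1)+2\leq q+1\leq m(n+1)$. Since $n\geq4$, this leaves only $(m,q)=(2,2n)$ and $(2,2n+1)$. The second group is finite, as $\pi_{2n+1}(F_2)=\bZ/2$. For $(\mathcal P_g)_R$, there is thus a single obstruction to lifting a point of $\pi_0\mathsf T_1$. It is natural in $R$, so it is a regular map from our affine space to a vector space. It vanishes on the image of $\Gamma_g$, and hence on $\bL_g$. So $\pi_0\cG_g(R)\to\bL_g(R)$ is onto.

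We claim that, in the spectral sequence for $\mathcal P_g$, the terms $E^\infty$ of total degree $0$ with $m\geq2$ are finite. Such a term is a set of components of a stage of the tower, lying over the identity component of the preceding stage. All of them lift to $\Emb_g$, except possibly for $(m,q)=(2,2n)$. In that case there is one obstruction, in a finite group. It is additive, because $F_2$ is $(2n-1)$-connected and the base has homotopy dimension $2n+2$, so that the problem is stable. Hence in each case a subgroup of finite index lifts. But by \eqref{eq:torelli}, only finitely many components of $\Emb_g$ lie over the identity component of $\mathsf T_1$. This proves the claim.

These terms therefore vanish after tensoring with $R$, and the preimage of $1\in\bL_g(R)$ in $\pi_0\cG_g(R)$ is a single element. A surjection from a monoid to a group with this property is an isomorphism.
\end{proof}

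\begin{proof}[Proof of Proposition \ref{prop:section}]
Define $\hat Y_g$ as the homotopy pullback
\[
\hat Y_g:=B\cG_g(\bQ)\times_{B\bG_g(\bQ)}B\GL_g(\bZ).
\]
Consider the map induced by $Y_g\to\hat Y_g$ on the fibres over $B\GL_g(\bZ)$. By Lemma \ref{lem:alg}, it is a rationalization on higher homotopy groups. On $\pi_1$, it has finite kernel and its image is a full lattice in $\ft$, and $\ft$ acts unipotently on the higher homotopy groups. So it is a rational homology isomorphism, and then so is $Y_g\to\hat Y_g$.

Next we construct the stabilization maps. Let $K=(\bR^{2n}\times[0,1])\sharp\,\sharp^{G-g}(S^n\times S^{n+1})$. Let $\Psi$ be the colimit-preserving endofunctor of presheaves on $\cD$ which sends the presheaf represented by $O$ to the presheaf of embeddings into $K\cup O$. Descent for Weiss covers gives $\Psi(\mathcal P_g)\simeq\mathcal P_G$, compatibly with the stabilization of embeddings; see \cite[\S3]{KK1}. The functor $\Psi$ is a weighted colimit. The corresponding weighted limit is an endofunctor of $\cD$-diagrams of $R$-algebras which sends $C^*(\mathcal P_g;R)$ to $C^*(\mathcal P_G;R)$, and on this object it commutes with change of $R$. We obtain monoid maps $\cE_g(R)\to\cE_G(R)$, natural in $R$ and compatible with $\Emb_g\to\Emb_G$. By Zariski density of $\Gamma_g$, they restrict to maps $\cG_g\to\cG_G$ which cover the standard inclusion $\bG_g\subset\bG_G$.

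Regard $B\cG_G\to B\bG_G$ as a map of space-valued functors of $R$. By Lemma \ref{lem:alg}, its Postnikov tower has fibres $K(V\otimes R,j)$, with $j\geq1$ and $V$ an algebraic representation. For $g\leq G$, the obstructions to the existence and uniqueness of a lift of $B\bG_g\to B\bG_G$ therefore lie in $H^{j+1}(B\bG_g;V)$ and $H^j(B\bG_g;V)$. The functor $B\bG_g$ is the realization of the corepresentable functors $\bG_g^p$. So these groups are computed by the complex of regular cochains $\bG_g^p\to V$, and they vanish because $\bG_g$ is reductive. Thus a lift exists and is unique up to homotopy. The case $g=G$ gives sections, and uniqueness for $g<G$ shows that they commute with stabilization. Now put $R=\bQ$ and restrict to $\GL_g(\bZ)$.
\end{proof}

\section{Proof of the homological theorem and optimality of the range}\label{sec:proof}

We need three facts about the Borel classes $b_j\in H^{4j+1}(\GL_g(\bZ))$.
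\begin{enumerate}
\item They pull back to zero on $X_g$. This is a consequence of the Dwyer--Weiss--Williams index theorem \cite{DWW}; see \cite[\S2]{ER}.
\item If $g\geq2i+3$, then $b_1\cdots b_i\neq0$. See Franke \cite{Fr} or Brown \cite[Theorem 1.1(i)]{Br}.
\item If $g\leq2i+2$, then $b_i=0$.
\end{enumerate}
Fact (3) is due to Bismut and Lott \cite{BL} for $g\leq2i+1$. In general it follows from Franke's theorem \cite{Fr}, see also \cite{SV,GKT}, and we recall how. The theorem says that a class on the compact dual $SU(g)/SO(g)$ vanishes on a congruence subgroup if and only if it is orthogonal, under Poincar\'e duality, to all classes which restrict to zero on the compact duals of all proper Levi subgroups. For $g=2i+2$, the compact dual has cohomology $\Lambda[b_1,\dots,b_i]\otimes\bR[e]/e^2$. On the compact dual of $\SL_{2i}\times\SL_2$, the class $b_i$ restricts to zero and $eb_1\cdots b_{i-1}$ restricts to the top class. A class with zero restriction thus does not involve this monomial, and so is orthogonal to $b_i$. A transfer argument gives (3). This fact is used only for Theorem \ref{thm:opt}.

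\begin{lem}\label{lem:rank}
For large $G$, the image of $\pi_k^\bQ(A)\to H_k(T_G)_{\GL_G(\bZ)}$ has dimension at most $1$, and it is zero unless $4$ divides $k$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:genus}, we may take $G=\infty$. Let $F$ be the homotopy fibre of the loop map $\Omega_0B\cM\to B\GL_\infty(\bZ)^+$; it is a connected loop space. The fibration $T_\infty\to X_\infty\to B\GL_\infty(\bZ)$ maps to this one, by homology isomorphisms on base and total space. By Proposition \ref{prop:adm} and \eqref{eq:borel}, its spectral sequence has $E^2=H_*(\GL_\infty(\bZ))\otimes H_*(T_\infty)_{\GL_\infty(\bZ)}$. Zeeman's comparison theorem gives $H_*(T_\infty)_{\GL_\infty(\bZ)}\cong H_*(F)$.

By Theorem \ref{thm:stable}, $\pi_k^\bQ(A)$ maps to zero in $\pi_k^\bQ(\Omega_0B\cM)\subset H_k(\Omega_0B\cM)$. So its image in $\pi_k^\bQ(F)$ is contained in the image of $K_{k+1}(\bZ)\otimes\bQ$, and the claim follows from Borel's computation.
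\end{proof}

\begin{prop}\label{prop:classes}
Let $k=4i>0$, and let $G$ be large. There is $x_i\in\pi_k^\bQ(A)$ which is nonzero in $H_k(T_G)_{\GL_G(\bZ)}$, nonzero in $H_k(X_g)$ for $g\leq2i+2$, and zero in $H_k(X_g)$ for $g\geq2i+3$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $A'$ be the rationalized $k$th Postnikov stage of $A$. Then $BA'$ is a product of rational Eilenberg--Mac\,Lane spaces of degrees $\leq k+1$. By Proposition \ref{prop:section}, the map $Y_G\to BA'$ from \eqref{eq:weiss} extends over $\hat Y_G$. For $3\leq g\leq G$, let $\hat X_g$ be the homotopy fibre of $\hat Y_g\to\hat Y_G\to BA'$. The map $X_g\to\hat X_g$ is bijective on $H_{\leq k}$ and surjective on $H_{k+1}$.

Let $Z:=\prod_{j=1}^iK(\bQ,4j+1)$, and let $\Phi_g$ be the homotopy fibre of $(b_1,\dots,b_i):B\GL_g(\bZ)\to Z$. Since $G$ is large, Borel's theorem shows that the composite of $s_G$ with $\hat Y_G\to BA'$ factors up to homotopy through a map $f:Z\to BA'$. The sections commute with stabilization. For each $g$, we therefore obtain a map of principal fibrations $\Phi_g\to\hat X_g$, which covers $s_g$ and is $\Omega f$ on the fibres. Let $y\in\pi_k(\Omega Z)=\bQ$ be the generator, and put $x_i:=(\Omega f)_*y\in\pi_k(A')=\pi_k^\bQ(A)$.

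\emph{Vanishing.} We show that $y$ is zero in $H_k(\Phi_g)$ for $2i+3\leq g\leq G$. Let $\Omega^*$ be the algebra of polynomial forms on $B\GL_g(\bZ)$, and let $\beta_j\in\Omega^{4j+1}$ represent $b_j$. A model for $\Phi_g$ is $\Omega^*[t_1,\dots,t_i]$, with $|t_j|=4j$ and $dt_j=\beta_j$. A cocycle of degree $k$ has the form
\[
u=\lambda t_i+u_0+\sum_{j<i}u_jt_j+(\text{terms at least quadratic in the }t_j),
\]
with $u_j\in\Omega^*$ and $\lambda=\langle u,y\rangle\in\bQ$. The part of $du=0$ which is free of the $t_j$ reads
\[
\lambda\beta_i+du_0+\sum_{j<i}u_j\beta_j=0.
\]
Multiply by $\beta_1\cdots\beta_{i-1}$. As $\beta_j^2=0$, we find that $\lambda\beta_1\cdots\beta_i$ is exact, and so $\lambda=0$ by (2). Thus $y$ vanishes in $H_k(\Phi_g)$. Consequently $x_i$ vanishes in $H_k(X_{2i+3})$, and so for all larger $g$.

\emph{Nonvanishing.} By (1), and since $H^{k+1}(\hat X_G)\to H^{k+1}(X_G)$ is injective, $b_i$ lifts to a class $\bar b\in H^{k+1}(B\GL_G(\bZ),\hat X_G)$. Its pullback to $(B\GL_G(\bZ),\Phi_G)$ differs from the tautological lift of $b_i$ by the coboundary of a class in $H^k(\Phi_G)$. That class vanishes on $y$, by the preceding paragraph. So if we regard $x_i$ as an element of $\pi^\bQ_{k+1}(B\GL_G(\bZ),X_G)=\pi_k^\bQ(T_G)$, then $\langle\bar b,x_i\rangle=\pm1$. The map $H_k(T_G)\to H_{k+1}(B\GL_G(\bZ),X_G)$ factors through the coinvariants, so $x_i$ is nonzero there.

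Finally, let $g\leq2i+2$. By (3), the restriction of $\bar b$ to $(B\GL_g(\bZ),X_g)$ is the coboundary of some $u\in H^k(X_g)$. Then $\langle u,x_i\rangle=\pm\langle\bar b,x_i\rangle\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The first statement is contained in Proposition \ref{prop:classes}. For the second, note that $i=\lfloor(g-1)/2\rfloor$ satisfies $g\leq2i+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\pi_k^\bQ(A)$ with $2\leq k<4\lfloor(g-1)/2\rfloor$, and let $G$ be large. We have to show that $x$ vanishes in $H_k(X_g)$.

If $k=4i$, then $g\geq2i+3$, so $x_i$ vanishes in $H_k(X_g)$ and we may change $x$ by a multiple of it. By Lemma \ref{lem:rank} and Proposition \ref{prop:classes}, we can therefore assume, for any $k$, that $x$ is zero in $H_k(T_G)_{\GL_G(\bZ)}$. Since $k\leq2g-2$, Proposition \ref{prop:genus} shows that $x$ is zero in $H_k(T_g)_{\GL_g(\bZ)}$. The map $H_k(T_g)\to H_k(X_g)$ factors through these coinvariants, so $x$ vanishes in $H_k(X_g)$.
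\end{proof}

\end{document}
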